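\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
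\newcommand{\inpr}[1]{\langle #1\rangle}

\title{A short proof of the concentration bound\\ for the empirical angular measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical angular measure estimates the dependence between the extremes of a random vector from the ranks of a sample. Cl\'emen\c{c}on, Jalalzai, Lhaut, Sabourin and Segers obtained an explicit finite-sample bound on its error, uniformly over a class of subsets of the sphere. We give a short proof of their theorem, under the same assumptions and with the same or smaller constants. The effect of ranking is handled by one inequality between reciprocals, which controls the radius and the angle together. The sampling error is handled by revealing random coordinates of a maximizing set and applying the Cauchy--Schwarz inequality to two martingales. No covering numbers, packing bounds or chaining theorems are needed. Apart from textbook probability, the only result taken from the literature is Sauer's lemma. The constant $60$ in the stochastic error is lowered to $10$.
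\end{abstract}

\section{Estimating extremal dependence from ranks}
\label{sec:intro}

To assess the risk of joint losses or floods, or to tell an anomaly from an ordinary large observation, one needs to know which components of a random vector $X$ tend to be large together. In multivariate extreme value theory this question is studied after the components have been put on a common scale. Since the marginal distributions are usually unknown, the change of scale has to be estimated too.
\smallskip

\noindent
\textbf{The angular measure and its estimator.} \quad
The limiting distribution of the direction of a large standardized observation is described by the angular measure $\Phi_p$ of de Haan and Resnick~\cite{dHR}, where $p$ refers to the $L_p$-norm. Standardizing by ranks and recording the directions of the largest points gives the empirical angular measure $\hPhi_p$. Its asymptotic distribution in dimension two was found in~\cite{EdHP,ES}. Ranking makes the observations dependent. Those papers deal with this by enclosing the resulting random sets between deterministic ones, a method known as framing.
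\smallskip

\noindent
\textbf{The concentration bound.} \quad
Cl\'emen\c{c}on, Jalalzai, Lhaut, Sabourin and Segers~\cite[Theorem~3.1]{CJLSS} used framing to bound
\[
  \sup_{A \in \cA} \bigl| \hPhi_p(A) - \Phi_p(A) \bigr|
\]
with high probability, in every dimension. They deduced guarantees for anomaly detection and for classification in extreme regions. The result is surveyed in~\cite{CS}, and we know of no other proof of it.

Their proof has two parts. The first is a Vapnik--Chervonenkis (VC) inequality for rare events, an explicit version of one in~\cite{GSC}. It combines a Bernstein-type inequality of McDiarmid~\cite{McD}, a chaining theorem~\cite{Lugosi}, Haussler's packing bound~\cite{Haussler} and a conditioning lemma from~\cite{LSS}. The inequalities in~\cite{LSS} avoid chaining, but lose a logarithmic factor in the stochastic error. The second part verifies the framing. It uses three auxiliary lemmas and treats the radius and the angle separately, each in two cases according to the size of the observation.
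\smallskip

\noindent
\textbf{A simpler proof.} \quad
We replace both parts by direct arguments. For the framing, we use that ranking perturbs the \emph{reciprocals} of the large coordinates by a uniformly small amount. For $x, y \in (0,\infty)^d$,
\begin{equation}
  \label{eq:idea}
  \max_j \left| \frac{1}{x_j} - \frac{1}{y_j} \right| \le \eta
  \quad \implies \quad
  \norm{x-y}_p \le \eta \, \norm{x}_p \norm{y}_p.
\end{equation}
The factor $\norm{y}_p$ cancels in both the radial and the angular comparison, so it never has to be estimated. This removes the case distinctions.

For the VC inequality, the task after symmetrization is to bound the correlation between a vector of random signs and the set that fits them best. We reveal that set at randomly chosen points, one at a time. The entropy of the answers bounds both the remaining uncertainty about the set and the knowledge gained about the signs. One weighted Cauchy--Schwarz inequality and Sauer's lemma then give the optimal rate (Lemma~\ref{lem:rad}). Concentration around the mean follows from $e^y \le 1+y+y^2$ for $|y| \le 1$.

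The framing sets are part of the statement of the theorem and come from~\cite{CJLSS}. So do the error decomposition, the use of one inequality for both the margins and the framing sets, the exclusion of small coordinates, and the integral for the framing gap.
\smallskip

\noindent
\textbf{Related arguments.} \quad
Up to its constant, Lemma~\ref{lem:rad} is a classical consequence of the work of Dudley~\cite{Dudley}. Random coordinates are used to bound packing numbers in~\cite{Dudley} and, together with conditional variances, in~\cite{Haussler}. Measuring their effect by entropy is the idea of the pinning lemma~\cite{Montanari,RT}. Our estimate for the signs is the level-one inequality, or Chang's lemma~\cite{IMR}, and is close to the information bound in~\cite{RZ}. The nearest arguments we know are the chaining of mutual information in~\cite{AAV} and its developments in~\cite{HGKS,ZTL}, which recover the VC rate from covering numbers. Posterior means have also been used to study suprema of Gaussian and Bernoulli processes~\cite{Zadik,LZ}. In our proof a martingale takes the place of the chain of nets. We have not found this direct passage from Sauer's lemma to the optimal rate elsewhere.
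\smallskip

\noindent
\textbf{Outline.} \quad
Section~\ref{sec:setting} fixes the notation. Section~\ref{sec:main} explains the framing and states the theorem, and Section~\ref{sec:conclusion} concludes. The three appendices contain the proofs of the inequality for rare events, of the inequality between reciprocals, and of the theorem.

\section{Tail dependence and ranks}
\label{sec:setting}

We define the target of estimation (Section~\ref{sec:angular}) and then the estimator (Section~\ref{sec:empirical}). See~\cite{Resnick} for the underlying theory. All logarithms are natural.

\subsection{Exponent measure and angular measure}
\label{sec:angular}

Let $X$ be a random vector in $\RR^d$ with continuous marginal distribution functions $F_1,\dots,F_d$, and put $v(x) = (1/(1-F_j(x_j)))_{j=1}^d$. The vector $V = v(X)$ has unit-Pareto margins. We write $P_V$ for its distribution.

An \emph{exponent measure} is a Borel measure $\mu$ on $E = [0,\infty)^d \setminus \{0\}$ such that $\mu(tB) = \mu(B)/t$ for all $t>0$ and Borel sets $B$, and $\mu(\{x : x_j \ge 1\}) = 1$ for all $j$. Such measures arise as limits of $tP_V(t\,\cdot\,)$ as $t \to \infty$. No such convergence is assumed below: the discrepancy between the two measures appears as a bias term.

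Fix $p \in [1,\infty]$, and let $\sphere_p = \{x \in E : \norm{x}_p = 1\}$ and $\theta_p(x) = x/\norm{x}_p$. The \emph{angular measure} of $\mu$ is defined on Borel sets $A \subseteq \sphere_p$ by
\[
  \Phi_p(A) = \mu(\cone_A), \qquad
  \cone_A = \{x \in E : \norm{x}_p \ge 1, \ \theta_p(x) \in A\}.
\]
Homogeneity gives the polar formula
\begin{equation}
  \label{eq:polar}
  \mu(B) = \int_0^\infty \Phi_p(\{\theta \in \sphere_p : r\theta \in B\}) \, \frac{\diff r}{r^2}.
\end{equation}
In particular $\int \theta_j \, \diff\Phi_p(\theta) = 1$ for every $j$. Since $\theta_1+\dots+\theta_d \ge 1$ on $\sphere_p$, we have $\Phi_p(\sphere_p) \le d$.

\subsection{The rank-based estimator}
\label{sec:empirical}

Let $X_1,\dots,X_n$ be independent copies of $X$, and put $V_i = v(X_i)$. In terms of the ranks $R_{ij} = \#\{l : X_{lj} \le X_{ij}\}$, the observable substitute for $V_i$ is the vector $\hV_i$ with coordinates
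\[
  \hV_{ij} = \frac{n+1}{n+1-R_{ij}}.
\]
For $k \in \{1,\dots,n\}$, rescale both vectors by setting $W_i = \frac{k}{n} V_i$ and $\hW_i = \frac{k}{n} \hV_i$. The \emph{empirical angular measure} is
\[
  \hPhi_p(A) = \frac{1}{k} \sum_{i=1}^n \un\{\hW_i \in \cone_A\}.
\]
We compare it with the tail empirical measure of the independent vectors $W_i$ and with the mean of that measure,
\[
  \nu_n(B) = \frac{1}{k} \sum_{i=1}^n \un\{W_i \in B\},
  \qquad
  \nu(B) = \tfrac{n}{k} P_V(\tfrac{n}{k} B).
\]
Because the margins of $V$ are unit-Pareto,
\begin{equation}
  \label{eq:numargins}
  \nu(\{x : x_j \ge 1/u\}) = \min(u, n/k), \qquad u > 0, \quad j = 1,\dots,d.
\end{equation}

\section{The concentration inequality}
\label{sec:main}

We first reduce the estimation error to three terms (Section~\ref{sec:framing}) and then state the bound (Section~\ref{sec:bound}).

\subsection{Framing the observations}
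\label{sec:framing}

Suppose that $\Gamma_A^- \subseteq \cone_A \subseteq \Gamma_A^+$ are deterministic Borel sets, bounded away from the origin, and that the sample satisfies
\begin{equation}
  \label{eq:framing}
  W_i \in \Gamma_A^- \implies \hW_i \in \cone_A \implies W_i \in \Gamma_A^+,
  \qquad i = 1,\dots,n.
\end{equation}
Then $\hPhi_p(A)$ lies between $\nu_n(\Gamma_A^-)$ and $\nu_n(\Gamma_A^+)$, while $\Phi_p(A)$ lies between $\mu(\Gamma_A^-)$ and $\mu(\Gamma_A^+)$. Hence
\begin{equation}
  \label{eq:dec}
  \bigl| \hPhi_p(A) - \Phi_p(A) \bigr|
  \le \max_{\sigma = \pm} \bigl| \nu(\Gamma_A^\sigma) - \mu(\Gamma_A^\sigma) \bigr|
  + \max_{\sigma = \pm} \bigl| \nu_n(\Gamma_A^\sigma) - \nu(\Gamma_A^\sigma) \bigr|
  + \mu(\Gamma_A^+ \setminus \Gamma_A^-).
\end{equation}
As in~\cite{CJLSS}, we call these three terms the \emph{bias}, the \emph{stochastic error} and the \emph{framing gap}.

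Inequality~\eqref{eq:idea} shows what shape the framing sets should have. If the reciprocals of the coordinates of $x$ move by at most $\eta$, then $1/\norm{x}_p$ moves by at most $\eta$ and $\theta_p(x)$ by at most $2\eta\norm{x}_p$ (Lemma~\ref{lem:recip}). The sets therefore need a fixed radial tolerance and an angular tolerance proportional to the radius.

\subsection{Statement of the bound}
\label{sec:bound}

The assumptions are those of~\cite{CJLSS}.

\begin{assumption}[The angular class]
\label{ass:A}
The members of the class $\cA$ are non-empty Borel subsets of $\sphere_p$, and there are constants $\tau \in (0,1)$ and $c>0$ for which the following hold.
\begin{enumerate}[label=(\roman*)]
\item For some countable $\cA_0 \subseteq \cA$, the indicator of each $A \in \cA$ is the pointwise limit of a sequence of indicators of members of $\cA_0$.
\item If $\theta \in A \in \cA$, then $\theta_j > \tau$ for all $j$.
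\item Each $A \in \cA$ and $\eps > 0$ come with Borel sets $A_-(\eps), A_+(\eps) \subseteq \sphere_p$ such that $\Phi_p(A_+(\eps) \setminus A_-(\eps)) \le c\eps$ and, for all $\theta, \theta' \in \sphere_p$ with $\norm{\theta-\theta'}_\infty \le \eps$,
\begin{equation}
  \label{eq:hulls}
  \theta \in A_-(\eps) \implies \theta' \in A \implies \theta \in A_+(\eps).
\end{equation}
\end{enumerate}
\end{assumption}

For $r,h>0$ and $\sigma \in \{-,+\}$, the framing sets are
\[
  \Gamma_A^\sigma(r,h) = \bigl\{ x \in E : \ 1/\norm{x}_p \le r, \ \ \theta_p(x) \in A_\sigma(h\norm{x}_p) \bigr\}.
\]
They are understood to be Borel sets, as is needed for the bias to be defined. Taking $\theta = \theta'$ in~\eqref{eq:hulls} shows that $\Gamma_A^-(r_-,h) \subseteq \cone_A \subseteq \Gamma_A^+(r_+,h)$ whenever $r_- \le 1 \le r_+$. Recall that the VC-dimension of a class of sets is the supremum of the sizes of the finite sets all of whose subsets are traces of members of the class.

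\begin{assumption}[Complexity]
\label{ass:VC}
The class $\{\Gamma_A^\sigma(r,h) : A \in \cA\}$ is of finite VC-dimension for each choice of $r,h>0$ and $\sigma \in \{-,+\}$.
\end{assumption}

\begin{theorem}[{\cite[Theorem~3.1]{CJLSS}}]
\label{thm:main}
In the setting of Section~\ref{sec:setting}, let $\cA$ satisfy Assumptions~\ref{ass:A} and~\ref{ass:VC}. Suppose that $\tau n > k > \max(3,6c)$ and $k/n < \rho < \tau$. For $\delta \in (0,1)$, write $L = \log((d+1)/\delta)$ and
\[
  \Delta_1 = \frac{60 + 2\sqrt{L}}{\sqrt{k\rho}} + \frac{2L}{3k},
  \qquad \Delta_2 = 4\Bigl(\Delta_1 + \frac1k\Bigr),
  \qquad r_\pm = 1 \pm \Delta_2.
\]
Suppose further that
\[
  \frac{2}{k} \le \Delta_1 < \min\Bigl( \frac14 - \frac1k, \, \frac{1}{3c} \Bigr)
  \qquad \text{and} \qquad
  \frac{\rho}{1-\Delta_1\rho} \le \tau.
\]
Set $\Gamma_A^\sigma = \Gamma_A^\sigma(r_\sigma, 3\Delta_1)$, and let $V_\cF$ be the VC-dimension of $\cF = \{\Gamma_A^\sigma : A \in \cA, \ \sigma = \pm\}$. Then the following holds with probability at least $1-\delta$:
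\begin{equation}
  \label{eq:main}
  \begin{split}
    \sup_{A \in \cA} \bigl| \hPhi_p(A) - \Phi_p(A) \bigr|
    &\le \sup_{\Gamma \in \cF} \bigl| \tfrac{n}{k} P_V(\tfrac{n}{k}\Gamma) - \mu(\Gamma) \bigr| \\
    &\quad + \sqrt{\frac{d^{1+1/p}(1+\Delta_2)}{k}} \Bigl( 60\sqrt{V_\cF} + 2\sqrt{L} \Bigr) + \frac{2L}{3k} \\
    &\quad + 2d\Delta_2 + 3c\Delta_1 \Bigl( 1 + \log\frac{d}{3c\Delta_1} \Bigr).
  \end{split}
\end{equation}
\end{theorem}

Appendix~\ref{app:proof} derives the theorem from the results of Appendices~\ref{app:rare} and~\ref{app:aux}.

\begin{remark}[Constants]
\label{rem:constants}
The proof gives slightly more. In the second line of~\eqref{eq:main}, the constant $60$ can be replaced by $10$ and the term $2L/(3k)$ can be deleted. The bound then holds for every choice of $\Delta_1 \ge (10+2\sqrt{L})/\sqrt{k\rho} + 1/k$ that meets the other conditions of the theorem, with $\Delta_2$ and $\cF$ defined from that choice.
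\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The concentration bound for the empirical angular measure follows from Sauer's lemma, two short martingale computations and an inequality between reciprocals. The VC inequality of Appendix~\ref{app:rare} holds on any measurable space, so it can be used for other classes of rare events. We have not addressed the questions raised in~\cite{CJLSS} about sets that touch the boundary of the orthant and about the logarithm in the framing gap.

\appendix

\section{A VC inequality for rare events}
\label{app:rare}

All the probability estimates in the proof of Theorem~\ref{thm:main} are instances of the next result.

\begin{theorem}
\label{thm:rare}
Let $\xi_1,\dots,\xi_n$ be independent with common distribution $Q$ and empirical distribution $Q_n$. Let $B$ be a measurable set with $Q(B) \le \kappa$. Let $\cH$ be a non-empty countable class of measurable subsets of $B$, of VC-dimension at most $D$, where $D \ge 1$ is an integer. If $0 < t \le n\kappa$, then with probability at least $1-2e^{-t}$,
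\[
  \sup_{G \in \cH} |Q_n(G) - Q(G)| \le \sqrt{\frac{\kappa}{n}} \, \bigl( 8\sqrt{D} + 2\sqrt{t} \bigr).
\]
\end{theorem}

This takes the place of~\cite[Theorem~A.1]{CJLSS}. The restriction $t \le n\kappa$, which is absent there, is implied in our application by the hypotheses of Theorem~\ref{thm:main}.

We use Sauer's lemma~\cite{Sauer,Shelah} in its usual form: a class of VC-dimension at most $D \ge 1$ has at most $\sum_{j \le D} \binom{m}{j} \le (em/D)^D$ traces on a set of at most $m$ points, for every $m \ge D$. Below, vectors in $\{0,1\}^K$ are identified with subsets of $\{1,\dots,K\}$.

\begin{lemma}
\label{lem:rad}
Let $S \subseteq \{0,1\}^K$ be non-empty and of VC-dimension at most $D \ge 1$. If $\zeta$ is uniformly distributed on $\{-1,1\}^K$, then
\[
  \EE \max_{a \in S} \inpr{a, \zeta} \le 4\sqrt{DK}.
\]
\end{lemma}

\begin{proof}
Let $a = a(\zeta) \in S$ attain the maximum. Let $I_1, I_2, \dots$ be uniform on $\{1,\dots,K\}$, independent of each other and of $\zeta$. For $m \ge 0$, let $\cG_m$ be generated by the pairs $(I_l, a_{I_l})$ with $l \le m$. Define two bounded martingales and the mean squares of their increments:
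\begin{align*}
  M_m &= \EE[a \mid \cG_m], & \alpha_m &= \EE\norm{M_m - M_{m-1}}_2^2, \\
  N_m &= \EE[\zeta \mid \cG_m], & \beta_m &= \EE\norm{N_m - N_{m-1}}_2^2.
\end{align*}
Almost surely every coordinate is eventually drawn, so $M_m \to a$ and $\EE\inpr{M_m,N_m} = \EE\inpr{M_m,\zeta} \to \EE\inpr{a,\zeta}$. As $N_0 = 0$, orthogonality of martingale increments and the Cauchy--Schwarz inequality give
\begin{equation}
  \label{eq:CS}
  \EE\inpr{a,\zeta}
  = \sum_{m \ge 1} \EE\inpr{M_m - M_{m-1}, N_m - N_{m-1}}
  \le \Bigl( \sum_{m \ge 1} \sqrt{m}\,\alpha_m \Bigr)^{1/2}
      \Bigl( \sum_{m \ge 1} \frac{\beta_m}{\sqrt{m}} \Bigr)^{1/2}.
\end{equation}
Let $H_m$ be the conditional Shannon entropy of $(a_{I_1},\dots,a_{I_m})$ given $(I_1,\dots,I_m)$, with $H_0 = 0$. We bound both sums in terms of
\[
  J = \sum_{m \ge 1} \frac{h_m}{\sqrt{m}}, \qquad \text{where } h_m = H_m - H_{m-1} \ge 0.
\]
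For a non-negative sequence $(b_m)$, a sum of this form is monotone in the partial sums, because
\begin{equation}
  \label{eq:abel}
  \sum_{m \ge 1} \frac{b_m}{\sqrt{m}}
  = \sum_{m \ge 1} \Bigl( \frac{1}{\sqrt{m}} - \frac{1}{\sqrt{m+1}} \Bigr) (b_1 + \dots + b_m).
\end{equation}

\emph{Step 1: The set.} ---
A Bernoulli variable with mean $q$ has entropy $-q\log q - (1-q)\log(1-q) \ge 2q(1-q)$, which is twice its variance. The index $I_m$ is uniform and independent of $(\zeta, I_1,\dots,I_{m-1})$. By the chain rule for entropy,
\[
  h_m = \frac{1}{K} \sum_{i=1}^K H(a_i \mid \cG_{m-1})
  \ge \frac{2}{K} \, \EE\norm{a - M_{m-1}}_2^2
  = \frac{2}{K} \sum_{l \ge m} \alpha_l.
\]
Divide by $\sqrt{m}$ and sum over $m$. Since $\sum_{m \le l} m^{-1/2} \ge \sqrt{l}$, we get $\sum_l \sqrt{l}\,\alpha_l \le KJ/2$.
\smallskip

\emph{Step 2: The signs.} ---
Fix $I_1,\dots,I_m$. The value of $(a_{I_1},\dots,a_{I_m})$, as a function of $\zeta$, partitions $\{-1,1\}^K$ into cells. On a cell $C$, the vector $N_m$ equals $w = \EE[\zeta \mid \zeta \in C]$. By Jensen's inequality and $\cosh s \le e^{s^2/2}$,
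\[
  e^{\norm{w}_2^2}
  \le \EE\bigl[ e^{\inpr{w,\zeta}} \mid \zeta \in C \bigr]
  \le \frac{e^{\norm{w}_2^2/2}}{\PP[\zeta \in C]},
  \qquad \text{so} \qquad
  \norm{w}_2^2 \le 2\log\frac{1}{\PP[\zeta \in C]}.
\]
Averaging over cells and indices gives $\beta_1 + \dots + \beta_m = \EE\norm{N_m}_2^2 \le 2H_m$. By~\eqref{eq:abel}, $\sum_m \beta_m/\sqrt{m} \le 2J$.
\smallskip

\emph{Step 3: The entropy.} ---
There are at most $2^m$ cells, and by Sauer's lemma at most $(em/D)^D$ when $m \ge D$. The entropy of a partition is at most the logarithm of its size, so $H_m \le \int_0^m \min(1, D/s) \, \diff s$ for all $m$. By~\eqref{eq:abel},
\[
  J \le \sum_{m \ge 1} \frac{1}{\sqrt{m}} \int_{m-1}^m \min(1,D/s) \, \diff s
  \le \int_0^\infty \min(1,D/s) \, \frac{\diff s}{\sqrt{s}} = 4\sqrt{D}.
\]
Steps 1 and 2 bound the right-hand side of~\eqref{eq:CS} by $\sqrt{K}\,J \le 4\sqrt{DK}$.
\end{proof}

The rest is standard symmetrization~\cite[Section~2.3]{vdVW} and a simple case of the martingale method for concentration~\cite{McD}. We give both in full.

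\begin{proof}[Proof of Theorem~\ref{thm:rare}]
Fix $s \in \{-1,1\}$ and put $Z = \sup_{G \in \cH} \sum_{i=1}^n s\,(\un_G(\xi_i) - Q(G))$. It suffices to show that $Z > \sqrt{n\kappa}\,(8\sqrt{D} + 2\sqrt{t})$ with probability at most $e^{-t}$.

Let $(\xi_i')$ be an independent copy of the sample, and let $(\zeta_i)$ be independent uniform signs, independent of both samples. By Jensen's inequality and the symmetry of $\xi_i$ and $\xi_i'$,
\[
  \EE Z
  \le \EE \sup_{G \in \cH} \sum_{i=1}^n \zeta_i \bigl( \un_G(\xi_i) - \un_G(\xi_i') \bigr)
  \le 2\, \EE \sup_{G \in \cH} \sum_{i=1}^n \zeta_i \un_G(\xi_i).
\]
Only the $K = \#\{i : \xi_i \in B\}$ points in $B$ contribute to the last sum. Lemma~\ref{lem:rad}, applied conditionally on the sample, gives $\EE Z \le 8\, \EE\sqrt{DK} \le 8\sqrt{Dn\kappa}$.

Define $Z_i$ like $Z$, but with the term $\un_G(\xi_i)$ replaced by $0$. Then $Z_i$ does not depend on $\xi_i$, and $|Z - Z_i| \le \un_B(\xi_i)$. Write $\EE_i$ for expectation given $\xi_1,\dots,\xi_i$, and put $Y_i = \EE_i[Z - Z_i]$. As $\EE_i Z_i = \EE_{i-1} Z_i$, we have
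\[
  Z - \EE Z = \sum_{i=1}^n (Y_i - \EE_{i-1} Y_i), \qquad |Y_i| \le \un_B(\xi_i).
\]
Let $\lambda = \sqrt{t/(n\kappa)} \le 1$. Since $e^y \le 1 + y + y^2$ for $|y| \le 1$,
\[
  \EE_{i-1} e^{\lambda Y_i}
  \le 1 + \lambda \EE_{i-1} Y_i + \lambda^2\kappa
  \le \exp\bigl( \lambda \EE_{i-1} Y_i + \lambda^2\kappa \bigr).
\]
Successive conditioning gives $\EE e^{\lambda(Z - \EE Z)} \le e^{n\kappa\lambda^2} = e^t$. By Markov's inequality, $Z - \EE Z$ exceeds $2t/\lambda = 2\sqrt{n\kappa t}$ with probability at most $e^{-t}$.
\end{proof}

\section{An auxiliary inequality}
\label{app:aux}

\begin{lemma}
\label{lem:recip}
If $x, y \in (0,\infty)^d$ satisfy $|1/x_j - 1/y_j| \le \eta$ for all $j$, then
\[
  \left| \frac{1}{\norm{x}_p} - \frac{1}{\norm{y}_p} \right| \le \eta
  \qquad \text{and} \qquad
  \norm{\theta_p(x) - \theta_p(y)}_\infty \le 2\eta\norm{x}_p.
\]
\end{lemma}

\begin{proof}
We have $|x_j - y_j| \le \eta x_j y_j \le \eta x_j \norm{y}_p$, and so $\norm{x-y}_p \le \eta\norm{x}_p\norm{y}_p$. The first claim follows from the triangle inequality on dividing by $\norm{x}_p\norm{y}_p$. For the second, write
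\[
  \theta_p(x) - \theta_p(y)
  = \Bigl( \frac{1}{\norm{x}_p} - \frac{1}{\norm{y}_p} \Bigr) x + \frac{x-y}{\norm{y}_p}.
\]
Each term has $L_p$-norm, and hence $L_\infty$-norm, at most $\eta\norm{x}_p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:proof}

\begin{proof}
We may suppose that $\cA$ is non-empty. By Assumption~\ref{ass:A}(i) and dominated convergence, it is enough to bound the error uniformly over the countable class $\cA_0$. Note that $0 < \Delta_2 < 1$. Also $V_\cF \ge 1$, since a point of $A$ belongs to $\Gamma_A^+$ but not to $\Gamma_A^-$.

Put $t = L + \log 2$. Then $2e^{-t} = \delta/(d+1)$ and $2\sqrt{t} \le 2 + 2\sqrt{L} \le \Delta_1\sqrt{k\rho} \le \sqrt{k}$, so $t \le k$. Let $\cH$ be any countable class of Borel sets, of VC-dimension at most $D \ge 1$, whose union has $\nu$-measure at most $b$, where $b \ge 1$. Theorem~\ref{thm:rare}, with $\xi_i = W_i$ and $\kappa = bk/n$, shows that with probability at least $1 - \delta/(d+1)$,
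\begin{equation}
  \label{eq:scaled}
  \sup_{G \in \cH} |\nu_n(G) - \nu(G)| \le \sqrt{b/k} \, \bigl( 10\sqrt{D} + 2\sqrt{L} \bigr).
\end{equation}
We use this once for the framing sets and once for each margin, and work on the intersection of the $d+1$ events. It has probability at least $1-\delta$. The bias in~\eqref{eq:dec} is at most the first line of~\eqref{eq:main}. It remains to bound the other two terms and to verify~\eqref{eq:framing}.
\smallskip

\textbf{Stochastic error.} \quad
A point of a framing set has norm at least $1/r_+$, so one of its coordinates is at least $1/(d^{1/p}r_+)$. By~\eqref{eq:numargins}, we may apply~\eqref{eq:scaled} to $\{\Gamma_A^\sigma : A \in \cA_0, \ \sigma = \pm\}$ with $b = d^{1+1/p}r_+$ and $D = V_\cF$. This gives the second line of~\eqref{eq:main}, in the sharper form of Remark~\ref{rem:constants}.
\smallskip

\textbf{Framing gap.} \quad
Put $\gamma = 3c\Delta_1 < 1$. The section $\{\theta : r\theta \in \Gamma_A^+ \setminus \Gamma_A^-\}$ is empty for $r < 1/r_+$, and its $\Phi_p$-measure never exceeds $d$. For $r \ge 1/r_-$ it equals $A_+(3\Delta_1 r) \setminus A_-(3\Delta_1 r)$, which has measure at most $\gamma r$. By~\eqref{eq:polar},
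\[
  \mu(\Gamma_A^+ \setminus \Gamma_A^-)
  \le d \int_{1/r_+}^{1/r_-} \frac{\diff r}{r^2} + \int_1^\infty \min(d, \gamma r) \, \frac{\diff r}{r^2}
  = 2d\Delta_2 + \gamma \Bigl( 1 + \log\frac{d}{\gamma} \Bigr).
\]
This is the third line of~\eqref{eq:main}.
\smallskip

\textbf{Verification of the framing.} \quad
For $u>0$, put $T_j(u) = \nu_n(\{x : x_j \ge 1/u\})$ and $\hT_j = \frac{n}{n+1} T_j$. Both functions are non-decreasing. Almost surely $W_{1j},\dots,W_{nj}$ are finite, distinct and in the same order as $X_{1j},\dots,X_{nj}$. Then $n+1-R_{ij} = k\,T_j(1/W_{ij})$, that is,
\begin{equation}
  \label{eq:ranks}
  1/\hW_{ij} = \hT_j(1/W_{ij}).
\end{equation}
The sets $\{x : x_j \ge 1/u\}$ with $0 < u \le 1/\rho$ are nested, so their VC-dimension is at most $1$. They have $\nu$-measure $u$, because $1/\rho < n/k$. Apply~\eqref{eq:scaled} with $b = 1/\rho$ and $D = 1$ to those for which $u\rho$ is rational. The bound extends to all $u \in (0,1/\rho]$ by monotonicity of $T_j$. Moreover $|\hT_j - T_j| \le 1/k$, since $T_j \le n/k$. Thus
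\begin{equation}
  \label{eq:margins}
  |\hT_j(u) - u| \le \frac{10 + 2\sqrt{L}}{\sqrt{k\rho}} + \frac1k \le \Delta_1,
  \qquad 0 < u \le 1/\rho, \quad j = 1,\dots,d.
\end{equation}

Fix $i$ and $A$, and write $x = W_i$ and $y = \hW_i$. Both implications in~\eqref{eq:framing} are vacuous unless $x$ or $y$ belongs to $\cone_A \subseteq (\tau,\infty)^d$, so assume that one of them does. Then $x_j > \rho$ for every $j$. Indeed, $x_j \le \rho$ would give both $x_j < \tau$ and
\[
  1/y_j \ge \hT_j(1/\rho) \ge 1/\rho - \Delta_1 \ge 1/\tau,
\]
where the last inequality is the hypothesis $\rho/(1-\Delta_1\rho) \le \tau$. Hence \eqref{eq:ranks} and~\eqref{eq:margins} give $|1/x_j - 1/y_j| \le \Delta_1$ for all $j$. By Lemma~\ref{lem:recip},
\[
  \left| \frac{1}{\norm{x}_p} - \frac{1}{\norm{y}_p} \right| \le \Delta_2
  \qquad \text{and} \qquad
  \norm{\theta_p(x) - \theta_p(y)}_\infty \le \eps := 3\Delta_1\norm{x}_p.
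\]
In view of~\eqref{eq:hulls}, it follows that
\begin{gather*}
  1/\norm{x}_p \le r_- \implies 1/\norm{y}_p \le 1 \implies 1/\norm{x}_p \le r_+, \\
  \theta_p(x) \in A_-(\eps) \implies \theta_p(y) \in A \implies \theta_p(x) \in A_+(\eps).
\end{gather*}
Together these give~\eqref{eq:framing}. So~\eqref{eq:dec} holds for every $A \in \cA_0$, and~\eqref{eq:main} follows.
\end{proof}

\end{document}
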